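\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{\widetilde}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ose}{\textsf{OSE}}
\newcommand{\srht}{\textsf{SRHT}}
\newcommand{\tensorsrht}{\textsf{TensorSRHT}}

\title{Fast Sketching of Polynomial Kernels via a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Song, Woodruff, Yu and Zhang (ICML 2021) showed that repeated squaring gives an oblivious sketch of the degree-$p$ polynomial kernel on $n$ points in $\R^d$, with spectral accuracy $\epsilon$, in time $\wt O(nd+\epsilon^{-2}n^2p^2)$. We give a short proof of their theorem, for the same algorithm and every $p$. The original correctness proof uses four lemmas and three inductions, and treats powers of two separately. Ours is a single induction, whose step is the fact that singular values multiply under Kronecker products. We also prove the two embedding guarantees that the original takes from earlier work. The only results we use without proof are Hoeffding's inequality and the matrix Chernoff bound.
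\end{abstract}

\section{Introduction}

The degree-$p$ polynomial kernel matrix of $x_1,\ldots,x_n\in\R^d$ is the Gram matrix of the tensors $x_i^{\otimes p}$, which have $d^p$ coordinates each. A sketch replaces these tensors by short vectors with nearly the same Gram matrix, without ever writing the tensors down. The subspace embedding of Avron, Nguyen and Woodruff~\cite{anw14} does this at a cost exponential in $p$. Ahle et al.~\cite{akk+20} made the cost polynomial by placing independent small sketches on a binary tree, but each of the $p$ leaves of that tree reads the whole input.

Song, Woodruff, Yu and Zhang~\cite{swyz21} read the input once and then reach degree $p$ by repeated squaring. Their main theorem has two parts.\footnote{Statements and numbering refer to the revised arXiv version of~\cite{swyz21}, in which each step of the algorithm draws its own sketch. Throughout, $\wt O$ and $\wt\Theta$ hide powers of $\log(2ndp/(\epsilon\delta))$.} The correctness part (their Theorem~4.8) says that if each step uses an arbitrary oblivious subspace embedding of accuracy $\epsilon$, then the kernel matrix is preserved up to $(1\pm\epsilon)^{3p}$. The running time part (their Theorem~5.1) uses randomized Hadamard transforms to reach overall accuracy $\epsilon$ with $\wt\Theta(\epsilon^{-2}np^2)$ rows in time $\wt O(nd+\epsilon^{-2}n^2p^2)$.

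The algorithm is only a few lines long, yet its analysis has one induction for the leaves, another for the squarings, and a third for merging powers of two. This leads to our question.
\begin{center}
{\it Can one invariant account for every step of the algorithm?}
\end{center}
It can: the sketch built for degree $k$ distorts squared lengths on the span of the $x_i^{\otimes k}$ by at most $(1\pm\epsilon)^{2k-1}$. This gives the following.
\begin{itemize}
\item The correctness part follows from one elementary lemma and one induction (Theorem~\ref{thm:correct}). The hypotheses and the success probability are those of~\cite{swyz21}, and the exponent is $2p-1$ in place of $3p$.
\item The running time part follows from one further lemma, which covers both Hadamard sketches at once and is proved in full (Lemma~\ref{lem:base} and Theorem~\ref{thm:time}).
\end{itemize}
The algorithm and the theorem belong to~\cite{swyz21}, whose proof is the only earlier one we know of. Our contribution is the proof of the correctness part. Lemma~\ref{lem:base} is a known bound proved by a standard method, and we include it so that no sketching result has to be taken on trust.

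\subsection{Related Work}

\paragraph{Products of embeddings}
The formula for the singular values of a Kronecker product is classical~\cite[Section~4.2]{hj91}. Its counterpart for Gram matrices is the monotonicity of the entrywise product in the semidefinite order, a form of the Schur product theorem, which Zandieh et al.~\cite[Lemma~9]{zha+21} use for the neural tangent kernel. The merging step of~\cite{swyz21} contains a two-factor estimate of the same kind. Rules for combining random sketches appear in~\cite{ak19,akk+20}. We keep two observations from~\cite{swyz21}: each fresh sketch is independent of its input, and a sketch that has embedded a subspace may be reused on it without further chance of failure.

\paragraph{Flattening and sampling}
The usual analysis of a Hadamard sketch first bounds row norms and then samples rows~\cite{ac06,t11,bg13}. Malik and Becker~\cite{mb20} apply it to each factor of a Kronecker transform separately, which for two factors gives a number of rows cubic in $n$. A nearly linear bound for the {\tensorsrht} is proved in~\cite{akk+20}. For sub-Gaussian Khatri--Rao sketches, Beretta and Musco~\cite{bm26} get a nearly linear bound by viewing each sketched coordinate as a multilinear form and then applying the matrix Chernoff bound. Our proof of Lemma~\ref{lem:base} follows the same plan.

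\paragraph{Later algorithms}
Woodruff and Zandieh~\cite{wz22} also obtain a leading term $\wt O(nd)$, and with fewer rows. Their method samples according to the data and gives a ridge-regularized guarantee, so it does not yield the oblivious sketch studied here.

\paragraph{Roadmap}
Section~\ref{sec:prelim} fixes notation and states the two concentration bounds. Section~\ref{sec:overview} explains the idea. Section~\ref{sec:correct} proves the correctness part, and Section~\ref{sec:time} proves the running time part and compares the two proofs.

\section{Preliminaries}\label{sec:prelim}

For positive semidefinite matrices, $A\approx_\epsilon B$ means $(1-\epsilon)B\preceq A\preceq(1+\epsilon)B$. The Euclidean and Frobenius norms are $\|\cdot\|_2$ and $\|\cdot\|_F$. Accuracy and failure parameters always lie in $(0,1)$.

\subsection{Definitions}

We write $\otimes$ for the Kronecker product. It is associative and satisfies
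\begin{align}\label{eq:kron}
(A\otimes B)(v\otimes w)=Av\otimes Bw,\qquad
\langle v\otimes w,\,v'\otimes w'\rangle=\langle v,v'\rangle\langle w,w'\rangle .
\end{align}
For subspaces $V$ and $W$, the space $V\otimes W$ is the span of all $v\otimes w$ with $v\in V$ and $w\in W$. If $X\in\R^{d\times n}$ has columns $x_1,\ldots,x_n$, then $X^{\otimes k}\in\R^{d^k\times n}$ denotes the matrix with columns $x_1^{\otimes k},\ldots,x_n^{\otimes k}$. Thus $(X^{\otimes p})^\top X^{\otimes p}$ is the polynomial kernel matrix, with entries $\langle x_i,x_j\rangle^p$.

\begin{definition}[Oblivious subspace embedding, \cite{s06}]\label{def:ose}
A random matrix $S\in\R^{m\times d}$ is an $(\epsilon,\delta,d,n)$-{\ose} if for each fixed subspace $V\subseteq\R^d$ of dimension at most $n$, with probability at least $1-\delta$,
\begin{align*}
(1-\epsilon)\|v\|_2^2\leq\|Sv\|_2^2\leq(1+\epsilon)\|v\|_2^2\qquad\text{for all }v\in V.
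\end{align*}
\end{definition}
When $V$ is the column span of $A\in\R^{d\times n}$, this event is exactly $(SA)^\top SA\approx_\epsilon A^\top A$.

\subsection{Sketching Matrices}

For $d$ a power of $2$, let $H_d\in\{\pm1\}^{d\times d}$ be the Walsh--Hadamard matrix, given by $H_1=(1)$ and $H_{2d}=\left(\begin{smallmatrix}H_d&H_d\\H_d&-H_d\end{smallmatrix}\right)$. The recursion shows that $H_d^\top H_d=dI_d$ and that $H_d$ can be applied to a vector in time $O(d\log 2d)$.

\begin{definition}[{\tensorsrht} and {\srht}, \cite{akk+20,ac06}]\label{def:srht}
Let $d_1,d_2$ be powers of $2$. A {\tensorsrht} on $\R^{d_1}\otimes\R^{d_2}$ with $m$ rows is
\begin{align*}
S=\frac1{\sqrt m}\,P\,(H_{d_1}D_1\otimes H_{d_2}D_2),
\end{align*}
where $D_1,D_2$ are diagonal matrices of uniform signs, each of the $m$ rows of $P$ is a uniformly random standard basis vector of $\R^{d_1d_2}$, and all these choices are independent. When $d_2=1$, the single sign $D_2$ can be absorbed into $D_1$, and $S$ is the {\srht} on $\R^{d_1}$.
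\end{definition}

\subsection{Concentration Inequalities}

\begin{fact}[Hoeffding, \cite{h63}]\label{fact:hoeffding}
Let $v$ be a fixed vector and $\sigma$ a vector of independent uniform signs. For every $L>0$, we have $\Pr[\langle\sigma,v\rangle^2>2L\|v\|_2^2]\leq2e^{-L}$.
\end{fact}

\begin{fact}[Matrix Chernoff, rank-one case of Theorem~1.1 in \cite{t12}]\label{fact:chernoff}
Let $y_1,\ldots,y_m\in\R^r$ be independent, with $\E[y_iy_i^\top]=I_r$ and $\|y_i\|_2^2\leq R$ almost surely. Then $\frac1m\sum_{i}y_iy_i^\top\approx_\epsilon I_r$, except with probability at most $2r\exp(-\epsilon^2m/(3R))$.
\end{fact}

\section{Technical Overview}\label{sec:overview}

Every step of the algorithm after the first does the same thing. It takes the sketches of degrees $a$ and $b$, tensors them, and compresses the result to a sketch of degree $a+b$. A squaring is just the case $a=b$. The two sketches being tensored are dependent, and often identical.

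Let $V_k$ be the span of $x_1^{\otimes k},\ldots,x_n^{\otimes k}$. For $p$ a power of $2$, the proof in~\cite{swyz21} follows a vector of $V_p$ up the tree, one level at a time. A level holds many copies of one sketch, and these are removed one by one, by reshaping the vector into a matrix. Other values of $p$ then need a further argument.

We follow each intermediate degree instead, and use the inclusion
\begin{align*}
V_{a+b}\subseteq V_a\otimes V_b .
\end{align*}
On the larger space, the tensor product of the two old sketches is completely understood, because its singular values are the products of theirs. This is a deterministic fact, so neither the dependence between the sketches nor the dimension of the larger space, which can be $n^2$, costs anything. The fresh sketch has to embed only the image of the smaller space, which has dimension at most $n$. So the exponent $e(k)$ of the distortion at degree $k$ obeys $e(1)=1$ and $e(a+b)=e(a)+e(b)+1$, whose solution is $e(k)=2k-1$.

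\section{Correctness of the Sketch for the Polynomial Kernel}\label{sec:correct}

Section~\ref{sec:alg} recalls the algorithm, Section~\ref{sec:product} proves the one lemma we need, and Section~\ref{sec:main} carries out the induction.

\subsection{Definitions}\label{sec:alg}

We label the steps of the algorithm by the degrees they produce. Write $p=2^{i_1}+\cdots+2^{i_h}$ with $i_1<\cdots<i_h$. The \emph{binary chain} of $p$ lists the powers $1,2,4,\ldots,2^{i_h}$ and then the partial sums $2^{i_1}+\cdots+2^{i_j}$ for $j=2,\ldots,h$. Its entries are distinct, the last one is $p$, and their number is
\begin{align*}
N=\floor{\log_2p}+h\leq1+2\log_2p .
\end{align*}
Every entry $k>1$ comes with a splitting $k=a+b$ into earlier entries. A power of $2$ splits into two halves, and a partial sum splits into the previous partial sum and its last term.

\begin{algorithm}[ht]
\caption{The sketch of \cite{swyz21}, with steps labeled by degree. There is one base sketch for each entry $k$ of the binary chain of $p$, namely $S_1\in\R^{m\times d}$ and $S_k\in\R^{m\times m^2}$ for $k>1$.}
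\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Sketch}{$x\in\R^d,\ p,\ (S_k)_k$} \Comment{Theorems~\ref{thm:correct} and~\ref{thm:time}}
\State $z_1\gets S_1x$
\For{each later entry $k=a+b$ of the binary chain of $p$, in order}
\State $z_k\gets S_k(z_a\otimes z_b)$
\EndFor
\State \Return $z_p$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:main} is Algorithm~1 of~\cite{swyz21}, step for step. Their leaf sketch $T$ is our $S_1$, their level sketches are our $S_2,S_4,\ldots$, and their combination sketches are those labeled by the partial sums.

Define matrices $\Pi_k\in\R^{m\times d^k}$ along the chain by
\begin{align}\label{eq:pi}
\Pi_1=S_1,\qquad \Pi_k=S_k(\Pi_a\otimes\Pi_b).
\end{align}
By~\eqref{eq:kron}, the vectors $\Pi_kx^{\otimes k}$ obey the same recursion as the $z_k$, so $z_k=\Pi_kx^{\otimes k}$. Running the algorithm on every column of $X$, with the same base sketches, therefore returns $Z=\Pi_pX^{\otimes p}$, and the linear map $\Pi_p$ does not depend on $X$.

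\subsection{Tensor Products of Embeddings}\label{sec:product}

Fix $\epsilon\in(0,1)$. We say that a matrix $A$ has \emph{loss $s$} on a subspace $V$ if
\begin{align*}
(1-\epsilon)^s\|v\|_2^2\leq\|Av\|_2^2\leq(1+\epsilon)^s\|v\|_2^2\qquad\text{for all }v\in V.
\end{align*}

\begin{lemma}[Losses add]\label{lem:add}
If $A$ has loss $s$ on $V$ and $B$ has loss $t$ on $W$, then $A\otimes B$ has loss $s+t$ on $V\otimes W$.
\end{lemma}
\begin{proof}
The singular value decomposition of $A$ restricted to $V$ gives an orthonormal basis $(v_i)$ of $V$ whose images $Av_i$ are pairwise orthogonal. Choose such a basis $(w_j)$ of $W$ for $B$. By~\eqref{eq:kron}, the $v_i\otimes w_j$ form an orthonormal basis of $V\otimes W$, and their images $Av_i\otimes Bw_j$ are pairwise orthogonal, with squared lengths $\|Av_i\|_2^2\|Bw_j\|_2^2\in[(1-\epsilon)^{s+t},(1+\epsilon)^{s+t}]$. Expanding a vector in this basis and applying the Pythagorean theorem gives the claim.
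\end{proof}

\subsection{Main Result}\label{sec:main}

\begin{theorem}[Correctness; implies Theorem~4.8 of \cite{swyz21}]\label{thm:correct}
Let $X\in\R^{d\times n}$ and let $p\geq1$ be an integer. Suppose that the $N$ base sketches are independent, that $S_1$ is an $(\epsilon,\delta',d,n)$-{\ose}, and that each other $S_k$ is an $(\epsilon,\delta',m^2,n)$-{\ose}. Let $Z$ be the output of Algorithm~\ref{alg:main} on the columns of $X$. With probability at least $1-N\delta'$, every $y\in\R^n$ satisfies
\begin{align*}
(1-\epsilon)^{2p-1}\|X^{\otimes p}y\|_2^2\leq\|Zy\|_2^2\leq(1+\epsilon)^{2p-1}\|X^{\otimes p}y\|_2^2 .
\end{align*}
\end{theorem}
\begin{proof}
Let $V_k$ be the column span of $X^{\otimes k}$. Put $W_1=V_1$, and $W_k=(\Pi_a\otimes\Pi_b)V_k$ for each later entry $k=a+b$. The space $W_k$ has dimension at most $n$ and is determined by the sketches that precede $S_k$. Conditioning on those sketches, we see that $S_k$ has loss $1$ on $W_k$ with probability at least $1-\delta'$. By a union bound, this holds for all $k$ with probability at least $1-N\delta'$.

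On this event, we show by induction along the chain that $\Pi_k$ has loss $2k-1$ on $V_k$. For $k=1$ this is part of the event. For $k=a+b$, the identity $x_i^{\otimes k}=x_i^{\otimes a}\otimes x_i^{\otimes b}$ gives $V_k\subseteq V_a\otimes V_b$. By Lemma~\ref{lem:add}, the map $\Pi_a\otimes\Pi_b$ has loss $(2a-1)+(2b-1)=2k-2$ on $V_k$. It sends $V_k$ to $W_k$, where $S_k$ has loss $1$. Hence $\Pi_k=S_k(\Pi_a\otimes\Pi_b)$ has loss $2k-1$ on $V_k$. Since $Zy=\Pi_pX^{\otimes p}y$, the case $k=p$ is the theorem.
\end{proof}

\begin{remark}
The exponent $2p-1$ is the best possible under these hypotheses. If $d=m=1$ and every base sketch is the scalar $\sqrt{1+\epsilon}$, then~\eqref{eq:pi} gives $\Pi_p^2=(1+\epsilon)^{2p-1}$, and likewise for $\sqrt{1-\epsilon}$. Also, the proof never looks at binary digits, so it applies unchanged to any addition chain for $p$ (see~\cite[Section~4.6.3]{k97}).
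\end{remark}

\section{Analysis of the Hadamard Sketches}\label{sec:time}

It remains to supply fast base sketches and to set the parameters.

\subsection{One Lemma for Both Sketches}

\begin{lemma}[{\srht} and {\tensorsrht} are {\ose}s]\label{lem:base}
Let $S$ be as in Definition~\ref{def:srht}, and put $d=d_1d_2$ and $L=\ln(8nd^2/\delta)$. If $m\geq12\epsilon^{-2}nL^3$, then $S$ is an $(\epsilon,\delta,d,n)$-{\ose}.
\end{lemma}
\begin{proof}
Let the columns of $U\in\R^{d\times r}$, with $r\leq n$, be an orthonormal basis of the given subspace. We must show that $(SU)^\top SU\approx_\epsilon I_r$ with probability at least $1-\delta$. Put $Y=(H_{d_1}D_1\otimes H_{d_2}D_2)U$, so that $SU=PY/\sqrt m$ and $Y^\top Y=dI_r$.

Each entry of $Y$ has the form $\sigma^\top M\tau$. Here $\sigma$ and $\tau$ are rows of $H_{d_1}D_1$ and $H_{d_2}D_2$, hence independent uniform sign vectors, and $M\in\R^{d_1\times d_2}$ is a reshaped column of $U$, so $\|M\|_F=1$. Apply Fact~\ref{fact:hoeffding} once to $\tau$, conditionally on $\sigma$, and once to $\sigma$ for each of the $d_2$ columns of $M$. Except with probability $2(d_2+1)e^{-L}\leq4de^{-L}$, this gives
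\begin{align*}
(\sigma^\top M\tau)^2\leq2L\,\|M^\top\sigma\|_2^2\leq4L^2\|M\|_F^2=4L^2 .
\end{align*}
There are at most $dn$ entries. So, except with probability $4nd^2e^{-L}=\delta/2$, every row of $Y$ has squared norm at most $R=4nL^2$.

Fix any $D_1,D_2$ for which this holds. The rows $y_1,\ldots,y_m$ of $PY$ are independent uniform rows of $Y$, so $\E[y_iy_i^\top]=Y^\top Y/d=I_r$. By Fact~\ref{fact:chernoff}, $(SU)^\top SU=\frac1m\sum_iy_iy_i^\top\approx_\epsilon I_r$, except with probability $2n\exp(-\epsilon^2m/(12nL^2))\leq2ne^{-L}\leq\delta/2$.
\end{proof}

\subsection{Main Result}

\begin{theorem}[Running time; Theorem~5.1 of \cite{swyz21}]\label{thm:time}
Let $n,d,p\geq1$ be integers and $\epsilon,\delta\in(0,1)$. There is a random linear map $\Pi:\R^{d^p}\to\R^m$ with $m=\wt\Theta(\epsilon^{-2}np^2)$, whose distribution depends only on these parameters, such that for each $X\in\R^{d\times n}$,
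\begin{align*}
\Pr\big[(\Pi X^{\otimes p})^\top\Pi X^{\otimes p}\approx_\epsilon(X^{\otimes p})^\top X^{\otimes p}\big]\geq1-\delta .
\end{align*}
Algorithm~\ref{alg:main} computes $\Pi X^{\otimes p}$ in time $\wt O(nd+\epsilon^{-2}n^2p^2)$.
\end{theorem}
\begin{proof}
Padding with zeros is a linear isometry, so by at most doubling $d$ we may assume that it is a power of $2$. Put
\begin{align*}
\eta=\frac{\epsilon}{4p},\qquad\delta'=\frac{\delta}{N},\qquad\Lambda=\ln\frac{8nd}{\eta\delta'}\geq2,
\end{align*}
and let $m$ be the least power of $2$ with $m\geq C\eta^{-2}n\Lambda^3$, for a large absolute constant $C$. Then $m=\wt\Theta(\epsilon^{-2}np^2)$. Let $S_1$ be an {\srht} on $\R^d$ and let every other $S_k$ be a {\tensorsrht} on $\R^m\otimes\R^m$, all independent and with $m$ rows. Take $\Pi=\Pi_p$.

{\bf Accuracy.} We apply Lemma~\ref{lem:base} with accuracy $\eta$ and failure probability $\delta'$, in dimensions $d$ and $m^2$. Since $\ln m\leq\ln(2C)+5\Lambda$, in both cases
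\begin{align*}
L\leq\ln(8nd^2m^4/\delta')\leq2\Lambda+4\ln m\leq(22+2\ln(2C))\Lambda .
\end{align*}
The condition $m\geq12\eta^{-2}nL^3$ therefore holds once $C\geq12(22+2\ln(2C))^3$, which is true for large $C$. By Theorem~\ref{thm:correct}, with probability at least $1-N\delta'=1-\delta$, the map $\Pi$ multiplies each squared length in the column span of $X^{\otimes p}$ by a factor between
\begin{align*}
(1-\eta)^{2p-1}\geq1-2p\eta\geq1-\epsilon
\qquad\text{and}\qquad
(1+\eta)^{2p-1}\leq e^{\epsilon/2}\leq1+\epsilon .
\end{align*}

{\bf Running time.} Computing $S_1x$ takes $O(d\log2d+m)$ time. Each coordinate of $S_k(z_a\otimes z_b)$ is $m^{-1/2}$ times the product of a coordinate of $H_mD_1z_a$ and a coordinate of $H_mD_2z_b$, so each later step takes $O(m\log m)$ time. Drawing the sketches takes $O(d+Nm)$ random signs and indices. Over all $n$ columns, the total time is $O(nd\log2d+nNm\log m)=\wt O(nd+\epsilon^{-2}n^2p^2)$.
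\end{proof}

\subsection{Discussion}

Table~\ref{tab:compare} sets the two proofs side by side. Recursion~\eqref{eq:pi}, Lemma~\ref{lem:add} and the two paragraphs proving Theorem~\ref{thm:correct} replace Lemmas~4.3, 4.4, 4.5 and~4.7 of~\cite{swyz21} together with the proof of their Theorem~4.8. Lemma~\ref{lem:base} replaces the two results that they cite from~\cite{bg13} and~\cite{akk+20}. A reader who accepts those results, as the original proof does, can use them in its place.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & \cite{swyz21} & {\bf This paper}\\
\hline
Lemmas leading to the correctness part & four & one\\
\hline
Inductions that bound the distortion & three & one\\
\hline
Separate treatment of powers of $2$ & yes & no\\
\hline
Stated exponent of $1\pm\epsilon$ & $3p$ & $2p-1$\\
\hline
Guarantees for {\srht} and {\tensorsrht} & two cited lemmas & one lemma, proved\\
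\hline
\end{tabular}
\caption{The two proofs. Both give $\wt\Theta(\epsilon^{-2}np^2)$ rows and time $\wt O(nd+\epsilon^{-2}n^2p^2)$.}
\label{tab:compare}
\end{table}

The smaller exponent affects only constants, and for powers of $2$ it already appears inside the original proof. Its use here is that $2k-1$ is exactly the quantity that every step reproduces, which is why one induction suffices.

\begin{thebibliography}{SWYZ21}

\bibitem[AC06]{ac06}
N.~Ailon and B.~Chazelle.
Approximate nearest neighbors and the fast Johnson--Lindenstrauss transform.
In \emph{STOC}, 2006.

\bibitem[AK19]{ak19}
T.~D. Ahle and J.~B.~T. Knudsen.
Almost optimal tensor sketch.
arXiv:1909.01821, 2019.

\bibitem[AKK+20]{akk+20}
T.~D. Ahle, M.~Kapralov, J.~B.~T. Knudsen, R.~Pagh, A.~Velingker, D.~P. Woodruff, and A.~Zandieh.
Oblivious sketching of high-degree polynomial kernels.
In \emph{SODA}, 2020. arXiv:1909.01410.

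\bibitem[ANW14]{anw14}
H.~Avron, H.~L. Nguyen, and D.~P. Woodruff.
Subspace embeddings for the polynomial kernel.
In \emph{NIPS}, 2014.

\bibitem[BG13]{bg13}
C.~Boutsidis and A.~Gittens.
Improved matrix algorithms via the subsampled randomized Hadamard transform.
\emph{SIAM Journal on Matrix Analysis and Applications}, 34(3), 2013.

\bibitem[BM26]{bm26}
L.~Beretta and C.~Musco.
A tight analysis of Khatri--Rao oblivious subspace embeddings.
arXiv:2608.28094, 2026.

\bibitem[HJ91]{hj91}
R.~A. Horn and C.~R. Johnson.
\emph{Topics in Matrix Analysis}.
Cambridge University Press, 1991.

\bibitem[Hoe63]{h63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem[Knu97]{k97}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 2: Seminumerical Algorithms}.
Addison-Wesley, third edition, 1997.

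\bibitem[MB20]{mb20}
O.~A. Malik and S.~Becker.
Guarantees for the Kronecker fast Johnson--Lindenstrauss transform using a coherence and sampling argument.
\emph{Linear Algebra and its Applications}, 602, 2020. arXiv:1911.08424.

\bibitem[Sar06]{s06}
T.~Sarl\'os.
Improved approximation algorithms for large matrices via random projections.
In \emph{FOCS}, 2006.

\bibitem[SWYZ21]{swyz21}
Z.~Song, D.~P. Woodruff, Z.~Yu, and L.~Zhang.
Fast sketching of polynomial kernels of polynomial degree.
In \emph{ICML}, PMLR 139:9812--9823, 2021. Revised version: arXiv:2108.09420.

\bibitem[Tro11]{t11}
J.~A. Tropp.
Improved analysis of the subsampled randomized Hadamard transform.
\emph{Advances in Adaptive Data Analysis}, 3:115--126, 2011.

\bibitem[Tro12]{t12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Foundations of Computational Mathematics}, 12:389--434, 2012.

\bibitem[WZ22]{wz22}
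D.~P. Woodruff and A.~Zandieh.
Leverage score sampling for tensor product matrices in input sparsity time.
In \emph{ICML}, 2022. arXiv:2202.04515.

\bibitem[ZHA+21]{zha+21}
A.~Zandieh, I.~Han, H.~Avron, N.~Shoham, C.~Kim, and J.~Shin.
Scaling neural tangent kernels via sketching and random features.
In \emph{NeurIPS}, 2021. arXiv:2106.07880.

\end{thebibliography}

\end{document}
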